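\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta_n}
\newcommand{\F}{\hat F_n}
\newcommand{\br}{N_{[\,]}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{argmin}

\title{A short proof of the Chernoff limit\\ in the incubation time model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groeneboom showed that the nonparametric maximum likelihood estimator (MLE) of
the incubation time distribution converges pointwise, at rate $n^{1/3}$, to
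Chernoff's distribution. His proof removes a nonlocal term from the likelihood
equations by means of smooth functional theory for integral equations with
random coefficients. We give a short proof in which no integral equation has to
be solved. The rescaled estimation error is bounded in $L_2$, and the likelihood
equations at pairs of jump points force it to converge weakly to zero. This is
enough to remove the nonlocal term. The argument also needs weaker conditions:
the density of the exposure time need not be smooth.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A person is exposed to a disease during a period $[0,E]$ and is infected at a
time $U$ which, given $E$, is uniform on this period. Symptoms appear at time
$S=U+V$. The incubation time $V$ is independent of $(E,U)$ and has distribution
function $F_0$ on $[0,M_1]$. The exposure time $E$ has distribution function
$F_E$ and density $f_E$. The data are $n$ independent copies $(E_i,S_i)$ of
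$(E,S)$, and the aim is to estimate $F_0$.

It is convenient to put $L_i=S_i-E_i$ and
\[
k(e)=f_E(|e|)/|e|,\qquad e\ne0.
\]
The law $Q_0$ of $(L_i,S_i)$ then has density
\begin{equation}
\label{density}
k(r-l)\{F_0(r)-F_0(l)\},\qquad l<r.
\end{equation}
The nonparametric MLE $\F$, introduced for this model in \cite{G21}, maximizes
\begin{equation}
\label{loglik}
\ell(F)=n^{-1}\sum_{i=1}^n\log\{F(S_i)-F(L_i)\}
\end{equation}
over the distribution functions $F$ with $F(0)=0$.

As in interval censoring, case 2, a term of \eqref{loglik} involves $F$ at two
points. The likelihood equations near a point $t_0$ therefore contain a weighted
integral of $\F-F_0$ over points far from $t_0$. The $L_2$ rate of the MLE
bounds this nonlocal, or ``off-diagonal'', term by $O_p(n^{-1/3})$. That is just
too large, since it is the order of $\F(t_0)-F_0(t_0)$ itself.

Groeneboom \cite[Theorem 4.1]{G24} overcame this difficulty and obtained
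Chernoff's distribution as the limit, adapting his treatment of separated
interval censoring in \cite{G96}. He solves Fredholm equations whose kernels
depend on $\F$, bounds the derivatives and jumps of the solutions uniformly, and
approximates the solutions by step functions. This leads to an $O_p(n^{-1/2})$
bound for integrals of $\F-F_0$, uniformly over weights of uniformly bounded
variation. In the later paper \cite{G25} he remarks that no other way of handling
off-diagonal terms seems to be available, and we know of no other proof of the
theorem.

We reprove the theorem from the observation that much less is needed: the bound
$o_p(n^{-1/3})$, for one fixed weight. The weights for which this bound holds
form a closed subspace of $L_2$. The likelihood equations directly supply a
family of members of this subspace, and the positivity of a quadratic form shows
that they span it. A second simplification is an exact argmax property of the
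inverse of $\F$. It replaces the self-induced cusum diagram of \cite{G24} and
its random weight process.

Several ingredients are not new. The division into a local and a nonlocal term,
and the operator $A$ below, come from \cite{G96,G24}. The passage to the inverse
function is the switch relation of \cite{G85}. The $L_2$ rate is obtained by the
method of \cite[Example 7.4.4]{vdG}, as it is in \cite{G24}, and the last step is
the usual cube root argument of \cite{KP}. No result of \cite{G96,G24} is used.
We quote only textbook results on empirical processes and Brownian motion, and
state them where they are needed.

Section \ref{sec:char} contains the optimality conditions and the argmax
property, and Section \ref{sec:consistency} gives consistency and the $L_2$
rate. The limit theorem is stated in Section \ref{sec:limit} and proved in the
Appendix.

\section{Characterization of the MLE}
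\label{sec:char}
Let $S^*$ be the smallest $S_i$ that exceeds $\max_jL_j$. Given $F$, move the
mass at each $y\le S^*$ to the smallest $S_i\ge y$, and move the mass beyond
$S^*$ to $S^*$. No interval $(L_i,S_i]$ loses mass. So \eqref{loglik} has a
maximizer with finitely many jumps, and the maximum is attained in the class
$\mathcal F_n$ of \cite[Definition 2.1]{G24}. We let $\F$ be any measurable
choice of a maximizer with finitely many jumps, which covers the estimator of
\cite{G24}.

Almost surely all $L_i<M_1$. Moving the mass of $\F$ beyond $M_1$ to $M_1$
therefore gives another maximizer, with the same values on $(0,M_1)$. Hence we
assume that $\F(M_1)=1$.

We treat the two end points of an observed interval alike, by means of the
measure
\[
\nu_n=n^{-1}\sum_{i=1}^n\bigl\{\delta_{(L_i,S_i)}+\delta_{(S_i,L_i)}\bigr\}
\]
on $\R^2$, whose points we denote by $(x,u)$. By \eqref{density}, its expectation
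$\nu$ has density $k(u-x)|F_0(u)-F_0(x)|$. Define
\begin{equation}
\label{H}
H_n(y)=n^{-1}\sum_{i=1}^n\frac{1\{L_i<y\le S_i\}}{\F(S_i)-\F(L_i)}
=\int_{x<y}\frac{d\nu_n(x,u)}{\F(u)-\F(x)}.
\end{equation}
The two expressions agree because $1\{L_i<y\le S_i\}=1\{L_i<y\}-1\{S_i<y\}$.
The following is the familiar optimality condition for mixtures \cite{Lindsay}.

\begin{lemma}
\label{lem:kkt}
We have $H_n(y)\le1$ for all $y>0$, with equality at the jump points of $\F$.
\end{lemma}

\begin{proof}
The derivative of $\ell\bigl((1-t)\F+t1_{[y,\infty)}\bigr)$ at $t=0$ is
$H_n(y)-1$, and it cannot be positive. Moreover $\int H_n\,d\F=1$.
\end{proof}

For $a\in(0,1)$, let $\tau_n(a)=\min\{x:\F(x)>a\}$. This is a jump point of $\F$,
and
\begin{equation}
\label{switch}
\F(x)>a\iff\tau_n(a)\le x.
\end{equation}
The next lemma says that, near $\tau_n(a)$, we may replace $\F(x)$ in \eqref{H}
by the constant $a$ without moving the maximum. It is a version of a standard
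device in generalized isotonic regression, see \cite[Section 1.5]{RWD}.

\begin{lemma}
\label{lem:argmax}
Let $J\subset(0,\infty)$ be an interval containing $\tau_n(a)$. Suppose that
$\{\F(u)-\F(x)\}\{\F(u)-a\}>0$ for all atoms $(x,u)$ of $\nu_n$ with $x\in J$.
Then $\tau_n(a)$ is a maximizer of
\[
y\mapsto\int_{x\in J,\,x<y}\frac{d\nu_n(x,u)}{\F(u)-a},\qquad y\in J.
\]
\end{lemma}

\begin{proof}
Up to an additive constant, the function equals
\[
H_n(y)-\int_{x\in J,\,x<y}\frac{\F(x)-a}{\{\F(u)-\F(x)\}\{\F(u)-a\}}\,d\nu_n(x,u).
\]
By Lemma \ref{lem:kkt}, $H_n$ is maximal at $\tau_n(a)$. By \eqref{switch}, the
integrand is nonpositive for $x<\tau_n(a)$ and positive for $x\ge\tau_n(a)$, so
the integral is minimal at $\tau_n(a)$.
\end{proof}

\section{Consistency and global rate of the MLE}
\label{sec:consistency}
From now on we assume:
\begin{enumerate}
\item[(C1)] $F_0$ is continuous, and increases strictly from $0$ to $1$ on
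$[0,M_1]$.
\item[(C2)] $f_E$ is square integrable and vanishes on $[0,\e)$, for some
$\e>0$.
\end{enumerate}
We may take $\e<M_1$. The function $k$ is even, vanishes on $(-\e,\e)$, and
belongs to $L_1(\R)\cap L_2(\R)$. We put
\[
\gamma=\min_{0\le x\le M_1-\e}\{F_0(x+\e)-F_0(x)\}>0.
\]
We write $L_2$ for $L_2[0,M_1]$, with inner product $\langle\cdot,\cdot\rangle$,
and extend its elements by zero to $\R$. The error $\D=\F-F_0$ is such an
element. The letter $C$ stands for constants that do not depend on $n$.

The following inequality of Poincar\'e type will be used twice.

\begin{lemma}
\label{lem:poincare}
For all $g\in L_2$,
\[
\|g\|_2^2\le C\iint_{\R^2}k(u-x)\{g(u)-g(x)\}^2\,dx\,du.
\]
\end{lemma}

\begin{proof}
Take an integer $m>M_1/\e$. If $|e|\ge\e$, then $g$ and $g(\cdot+me)$ have
disjoint supports, so
$\|g\|_2\le\|g(\cdot+me)-g\|_2\le m\|g(\cdot+e)-g\|_2$, with norms taken in
$L_2(\R)$. Square this and integrate with respect to $k(e)\,de$.
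\end{proof}

\begin{definition}
A class $\mathcal H$ of functions on $\R^2$ is of \emph{monotone type} if there
is a Lipschitz function $\Phi:[-2,2]^m\to\R$ such that every member of
$\mathcal H$ has the form $\Phi(g_1,\dots,g_m)$, where each $g_j$ is a
nondecreasing function of a prescribed coordinate, with values in $[-2,2]$.
\end{definition}

The monotone functions from $\R$ to $[0,1]$ have bracketing entropy at most
$C/\rho$ in $L_2(P)$, uniformly over probability measures $P$
\cite[Theorem 2.7.5]{vdVW}. Bracketing each $g_j$, we get for a class of monotone
type
\begin{equation}
\label{entropy}
\log\br(\rho,\mathcal H,L_2(P))\le C/\rho,\qquad\rho>0,
\end{equation}
for all probability measures $P$ on $\R^2$, with $C$ depending only on $\Phi$.

\begin{theorem}
\label{th:rate}
Under {\rm(C1)} and {\rm(C2)} we have $\|\D\|_2=O_p(n^{-1/3})$ and
$\|\D\|_\infty=o_p(1)$. Moreover, if $t\in(0,M_1)$ and $a_n\to F_0(t)$, then
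$\tau_n(a_n)\to t$ in probability.
\end{theorem}

\begin{proof}
We use the following case of \cite[Theorem 7.4]{vdG}. Let $\mathcal P$ be a class
of probability densities with respect to a measure $\mu$, containing the true
density $p_0$. If $\{\sqrt{p+p_0}:p\in\mathcal P\}$ has bracketing entropy at
most $C/\rho$ in $L_2(\mu)$, then an MLE $\hat p_n$ over $\mathcal P$ satisfies
$\int(\sqrt{\hat p_n}-\sqrt{p_0})^2\,d\mu=O_p(n^{-2/3})$.

Let $\mu$ have density $k(r-l)$ on $\{l<r,\ l<M_1,\ r>0\}$. Its total mass is at
most $1+M_1/\e$. Let $\mathcal P$ consist of the densities $p(l,r)=F(r)-F(l)$,
where $F$ is a distribution function on $(0,M_1]$. With $G=F+F_0$ we have,
$\mu$-almost everywhere,
\[
\sqrt{p+p_0}=
\begin{cases}
\sqrt{G(r)},& l\le0,\\
\sqrt{2-G(l)},& l>0,\ r\ge M_1,\\
\sqrt{\max\{G(r)-G(l),\gamma\}},& l>0,\ r<M_1.
\end{cases}
\]
This is a fixed Lipschitz function of $\sqrt{G(r)}$, $-\sqrt{2-G(l)}$, $G(r)$,
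$G(l)$, $1\{l>0\}$ and $1\{r\ge M_1\}$. So \eqref{entropy}, applied to the
normalized measure $\mu$, gives the entropy condition. Since
$\hat p_n,p_0\le1$, we obtain
\[
\tfrac12\iint k(u-x)\{\D(u)-\D(x)\}^2\,dx\,du=\int(\hat p_n-p_0)^2\,d\mu
\le4\int\bigl(\sqrt{\hat p_n}-\sqrt{p_0}\bigr)^2\,d\mu=O_p(n^{-2/3}),
\]
and Lemma \ref{lem:poincare} gives the $L_2$ rate.

If $|\D|\ge2\eta$ at some point, then $|\D|\ge\eta$ on an interval whose length
depends only on $\eta$, because $\F$ is monotone and $F_0$ is uniformly
continuous. Hence $\|\D\|_\infty=o_p(1)$. The last statement follows from this,
\eqref{switch} and (C1).
\end{proof}

\section{Asymptotic distribution of the MLE}
\label{sec:limit}

\begin{theorem}
\label{th:main}
Let {\rm(C1)} and {\rm(C2)} hold, and let $F_0$ have a derivative $f_0(t_0)>0$ at
$t_0\in(0,M_1)$. Then
\[
\frac{n^{1/3}\{\F(t_0)-F_0(t_0)\}}{\{4f_0(t_0)/c_E\}^{1/3}}
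\stackrel{d}{\longrightarrow}\argmin_{t\in\R}\{W(t)+t^2\},
\]
where $W$ is standard two-sided Brownian motion with $W(0)=0$, and
\[
c_E=\int\frac1e\left[\frac1{F_0(t_0)-F_0(t_0-e)}
+\frac1{F_0(t_0+e)-F_0(t_0)}\right]dF_E(e).
\]
\end{theorem}

\begin{remark}
This contains Theorem 4.1 of \cite{G24}. There $F_0$ has a continuous positive
density on $(0,M_1)$, and $f_E$ lives on an interval $[\e,M_2]$ with $M_2>M_1/2$,
on which it is continuous and positive and has a bounded derivative. These
conditions imply ours. The value $\e=0$ is formally admitted in the consistency
theorem of \cite{G24}, but it gives $c_E=\infty$, so that the limit statement has
no meaning. Accordingly, condition (F1) of that paper requires $\e>0$.
\end{remark}

The proof is in the Appendix, and we indicate here how it goes. Linearizing the
expected likelihood equation at $x$ gives $c(x)\D(x)-K\D(x)$, where $c(t_0)=c_E$
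and $K$ is an integral operator (Section \ref{sub:linear}). The nonlocal term is
$K\D(t_0)$. It is the inner product of $\D$ with a fixed element of $L_2$, so the
following lemma disposes of it.

\begin{lemma}
\label{lem:weak}
Under {\rm(C1)} and {\rm(C2)}, we have $\langle w,\D\rangle=o_p(n^{-1/3})$ for
each $w\in L_2$.
\end{lemma}

Lemma \ref{lem:weak} is proved in Section \ref{sub:weak}. After that, the
criterion function of Lemma \ref{lem:argmax} is asymptotically Brownian motion
with a parabolic drift, and the theorem follows in Section \ref{sub:proof}.

\section{Conclusion}
The Chernoff limit for the incubation time model can be derived without smooth
functional theory. The operator of the linearized likelihood equations enters
only at $F_0$, and only through the fact that its null space is trivial. In
return, Lemma \ref{lem:weak} is weaker than the root-$n$ bounds of \cite{G24},
and we do not recover the asymptotic normality results of that paper.

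The density of $E$ is what makes the nonlocal term a continuous functional on
$L_2$. For constant $E$ this term consists of values of $\D$ at single points, to
which Lemma \ref{lem:weak} does not apply. This agrees with \cite{GJ25}, where a
different limit is conjectured for that case.

\section{Appendix}

\subsection{Linearization}
\label{sub:linear}
Let $\kappa(x,u)=k(u-x)/|F_0(u)-F_0(x)|$, with $\kappa(x,u)=0$ if the denominator
vanishes. For $x\in(0,M_1)$ and $g\in L_2$, define
\[
c(x)=\int_\R\kappa(x,u)\,du,\qquad
Kg(x)=\int_0^{M_1}\kappa(x,u)g(u)\,du,\qquad Ag=cg-Kg.
\]
Then $c(t_0)=c_E$. The kernel $\kappa$ is symmetric and is at most
$k(u-x)/\gamma$ on $[0,M_1]^2$, so $\|Kg\|_\infty\le C\|g\|_2$.

Given a compact interval $I\subset(0,M_1)$, we put
\[
\beta=\tfrac13\inf\bigl\{|F_0(u)-F_0(x)|:x\in I,\ |u-x|\ge\e\bigr\}>0,
\qquad\phi(v)=\frac{v}{\max(v^2,\beta^2)}.
\]
The function $\phi$ is Lipschitz, is bounded by $1/\beta$, and equals $1/v$ for
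$|v|\ge\beta$. For $x\in I$ we have
$\kappa(x,u)=k(u-x)|\phi(F_0(u)-F_0(x))|$. Since translation is continuous in
$L_1(\R)$ and $L_2(\R)$, the map $x\mapsto\kappa(x,\cdot)$ is continuous from $I$
into both spaces. In particular $c$ is continuous, and hence bounded, on $I$.

The event $\Omega_n=\{\|\D\|_\infty\le\beta\}$ has probability tending to one,
and on it
\begin{equation}
\label{sep}
\sgn(u-x)\{\F(u)-b\}\ge\beta\qquad\text{if }x\in I,\quad|u-x|\ge\e,\quad
|b-F_0(x)|\le\beta.
\end{equation}
We shall use this with $b=\F(x)$ and with $b$ constant. Let
\[
m_n(x,b)=\int_\R k(u-x)\,|F_0(u)-F_0(x)|\,\phi\bigl(\F(u)-b\bigr)\,du.
\]

\begin{lemma}
\label{lem:linear}
On $\Omega_n$, if $x\in I$ and $\delta=b-F_0(x)$ satisfies $|\delta|\le\beta$,
then
\[
\bigl|m_n(x,b)-c(x)\delta+K\D(x)\bigr|
\le C\bigl(|\delta|+\|\D\|_\infty\bigr)\bigl(|\delta|+\|\D\|_2\bigr).
\]
\end{lemma}

\begin{proof}
Since $k$ is even, $\int k(u-x)\sgn(u-x)\,du=0$. So by \eqref{sep},
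\[
m_n(x,b)=\int k(u-x)\sgn(u-x)\left\{\frac{F_0(u)-F_0(x)}{\F(u)-b}-1\right\}du
=\int k(u-x)\frac{\delta-\D(u)}{|\F(u)-b|}\,du.
\]
Replacing the last denominator by $|F_0(u)-F_0(x)|$ gives $c(x)\delta-K\D(x)$.
The replacement changes the reciprocal of the denominator by at most
$(|\delta|+\|\D\|_\infty)/\beta^2$, and
$\int k(u-x)|\delta-\D(u)|\,du\le\|k\|_1|\delta|+\|k\|_2\|\D\|_2$.
\end{proof}

\subsection{A maximal inequality}
One bound serves for all empirical remainder terms. We write $\E^*$ for outer
expectation.

\begin{lemma}
\label{lem:maximal}
Let $\mathcal H$ be of monotone type. There is a constant $C$ such that, for all
$\eta>0$ and all intervals $B$, of length $|B|$,
\[
\E^*\sup\left\{\Bigl|\int h\,d(\nu_n-\nu)\Bigr|:
h\in\mathcal H,\ |h(x,u)|\le\eta1_B(x)\right\}\le C\sqrt{\eta|B|/n}.
\]
\end{lemma}

\begin{proof}
We may assume $\eta\le\sup|\Phi|$. The measure $\nu_n$ is the sum of two
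empirical measures. Let $P_n$ be either of them, with underlying law $P$, and let
$p=P\{x\in B\}\le\|k\|_1|B|$. We may assume $p>0$. Apply \eqref{entropy} to
$P(\,\cdot\mid x\in B)$ and multiply the brackets by $1_B(x)$. This shows that
the class in the supremum has bracketing entropy at most $C\sqrt p/\rho$ in
$L_2(P)$. Its envelope $\eta1_B(x)$ has norm $\eta\sqrt p$.

By \cite[Theorem 2.14.2]{vdVW}, $\sqrt n\,\E^*\sup|(P_n-P)h|$ is at most a
universal constant times the integral of $\{1+\log\br(\rho)\}^{1/2}$ from zero to
the $L_2(P)$ norm of the envelope. This integral is at most
\[
\int_0^{\eta\sqrt p}\bigl(1+C\sqrt p/\rho\bigr)^{1/2}\,d\rho
\le C\sqrt{\eta p}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:weak}}
\label{sub:weak}
Let $\mathcal W$ be the set of $w\in L_2$ with
$\langle w,\D\rangle=o_p(n^{-1/3})$. It is a linear subspace, and it is closed
because $\|\D\|_2=O_p(n^{-1/3})$. We have to show that $\mathcal W=L_2$.

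\medskip\noindent
\emph{Step 1: $A1_{[s,t]}\in\mathcal W$ for $0<s<t<M_1$.}
Choose $I$ with $[s,t]$ in its interior. By Theorem \ref{th:rate}, the jump
points $s_n=\tau_n(F_0(s))$ and $t_n=\tau_n(F_0(t))$ converge in probability to
$s$ and $t$. We work on the event that $\Omega_n$ occurs and $s_n<t_n$ lie in
$I$. Put
\[
h_n(x,u)=1\{s_n\le x<t_n\}\,\phi\bigl(\F(u)-\F(x)\bigr).
\]
Lemma \ref{lem:kkt}, \eqref{H} and \eqref{sep} give
\[
0=H_n(t_n)-H_n(s_n)=\int h_n\,d\nu_n
=\int h_n\,d(\nu_n-\nu)+\int_{s_n}^{t_n}m_n\bigl(x,\F(x)\bigr)\,dx.
\]
The function $h_n$ belongs to a fixed class of monotone type and is bounded by
$1_I(x)/\beta$. So the first term on the right is $O_p(n^{-1/2})$, by Lemma
\ref{lem:maximal}. By Lemma \ref{lem:linear} with $\delta=\D(x)$, the second term
is
\[
\int_{s_n}^{t_n}A\D(x)\,dx+O\bigl(\|\D\|_\infty\|\D\|_2\bigr).
\]
Hence $\int_{s_n}^{t_n}A\D\,dx=o_p(n^{-1/3})$. The $L_2(I)$ norm of $A\D$ is
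$O_p(n^{-1/3})$, so by the Cauchy--Schwarz inequality we may replace $s_n,t_n$ by
$s,t$. Finally $A1_{[s,t]}\in L_2$, and by the symmetry of $\kappa$,
\begin{equation}
\label{adjoint}
\int_s^tAg(x)\,dx=\langle A1_{[s,t]},g\rangle,\qquad g\in L_2.
\end{equation}
Taking $g=\D$ completes the step.

\medskip\noindent
\emph{Step 2: if $g\in L_2$ is orthogonal to $\mathcal W$, then $g=0$.}
By Step 1 and \eqref{adjoint}, the integral of $Ag$ over every compact
subinterval of $(0,M_1)$ vanishes. So $cg=Kg$ almost everywhere. Consequently
$\int cg^2\,dx=\langle g,Kg\rangle$, which is finite, and
\[
\iint_{\R^2}\kappa(x,u)\{g(u)-g(x)\}^2\,dx\,du
=2\int_0^{M_1}cg^2\,dx-2\langle g,Kg\rangle=0.
\]
We have $\kappa(x,u)\ge k(u-x)$ whenever $x$ or $u$ lies in $(0,M_1)$. Lemma
\ref{lem:poincare} therefore gives $g=0$. \qed

\subsection{Proof of Theorem \ref{th:main}}
\label{sub:proof}
Choose $I$ with $t_0$ in its interior, and fix $z\in\R$. Write $f=f_0(t_0)$,
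$a_0=F_0(t_0)$ and
\[
a_n=a_0+n^{-1/3}z,\qquad\hat t_n=n^{1/3}\{\tau_n(a_n)-t_0\},\qquad
\chi_{n,t}(x)=1\{x<t_0+n^{-1/3}t\}-1\{x<t_0\}.
\]
By Theorem \ref{th:rate} there are constants $T_n\to\infty$ with
$T_n=o(n^{1/3})$ and $\PP\{|\hat t_n|\le T_n\}\to1$. Let
$J=\{x:|x-t_0|\le n^{-1/3}T_n\}$. With probability tending to one, \eqref{sep}
applies for all $x\in J$, both with $b=a_n$ and with $b=\F(x)$. Lemma
\ref{lem:argmax} then shows that $\hat t_n$ maximizes
\[
Z_n(t)=n^{2/3}\int\chi_{n,t}(x)\,\phi\bigl(\F(u)-a_n\bigr)\,d\nu_n(x,u)
\]
over $|t|\le T_n$. We write $Z_n=D_n+X_n+R_n$, where
\begin{align*}
D_n(t)&=\int_0^tn^{1/3}m_n\bigl(t_0+n^{-1/3}s,a_n\bigr)\,ds,\\
X_n(t)&=n^{2/3}\int\chi_{n,t}(x)\,\phi\bigl(F_0(u)-a_0\bigr)\,d(\nu_n-\nu),\\
R_n(t)&=n^{2/3}\int\chi_{n,t}(x)
\bigl\{\phi\bigl(\F(u)-a_n\bigr)-\phi\bigl(F_0(u)-a_0\bigr)\bigr\}\,d(\nu_n-\nu).
\end{align*}

\medskip\noindent
\emph{Step 1: the drift.}
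Let $x=t_0+n^{-1/3}s$. Uniformly in $|s|\le T_n$ we have $c(x)=c_E+o(1)$ and
$n^{1/3}\{a_n-F_0(x)\}=z-fs+o(1)|s|$, and also
\[
|K\D(x)|\le|K\D(t_0)|+\|\kappa(x,\cdot)-\kappa(t_0,\cdot)\|_2\,\|\D\|_2
=o_p(n^{-1/3}).
\]
Here we used Lemma \ref{lem:weak}, with $w$ the restriction of
$\kappa(t_0,\cdot)$ to $[0,M_1]$. The error term of Lemma \ref{lem:linear},
multiplied by $n^{1/3}$, is $o_p(1)(1+|s|)$. So
$n^{1/3}m_n(x,a_n)=c_E(z-fs)+o_p(1)(1+|s|)$, and uniformly in $|t|\le T_n$,
\begin{equation}
\label{drift}
D_n(t)=c_Ezt-\tfrac12c_Eft^2+o_p(1)(1+t^2).
\end{equation}

\medskip\noindent
\emph{Step 2: bounds for the empirical terms.}
The integrands of $X_n$ and $R_n$ belong to fixed classes of monotone type and
have the form $\chi_{n,t}(x)g(u)$. Restrict these classes to
$\|g\|_\infty\le\eta$. For $|t|\le2^j$, Lemma \ref{lem:maximal} applies with
$|B|=2^{j+1}n^{-1/3}$. Splitting the range of $|t|$ at $1,2,4,\dots$, we get
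\[
\E^*\sup_{t,g}\frac{n^{2/3}}{1+|t|}
\Bigl|\int\chi_{n,t}(x)g(u)\,d(\nu_n-\nu)\Bigr|
\le C\sum_{j\ge0}\frac{\sqrt{\eta2^{j+1}}}{2^{j-1}}\le C\sqrt\eta.
\]
For $X_n$ we take $\eta=1/\beta$. For $R_n$ any fixed $\eta>0$ will do, with
probability tending to one, because $\phi$ is Lipschitz and
$\|\D\|_\infty=o_p(1)$. Thus
\begin{equation}
\label{noise}
\sup_t\frac{|X_n(t)|}{1+|t|}=O_p(1),\qquad\sup_t\frac{|R_n(t)|}{1+|t|}=o_p(1).
\end{equation}
Inserting \eqref{drift} and \eqref{noise} into $Z_n(\hat t_n)\ge Z_n(0)=0$ yields
$\{\tfrac12c_Ef-o_p(1)\}\hat t_n^{\,2}\le O_p(1)(1+|\hat t_n|)$. Hence
$\hat t_n=O_p(1)$.

\medskip\noindent
\emph{Step 3: the Brownian motion.}
Let $\Q_n$ be the empirical measure of the pairs $(L_i,S_i)$. Then
$X_n(t)=\sqrt n(\Q_n-Q_0)g_{n,t}$, with the nonrandom functions
\[
g_{n,t}(l,r)=n^{1/6}\bigl\{\chi_{n,t}(l)\,\phi(F_0(r)-a_0)
+\chi_{n,t}(r)\,\phi(F_0(l)-a_0)\bigr\}.
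\]
By \cite[Theorem 19.28]{vdV}, such a process converges in $\ell^\infty[-T,T]$ to
a tight centered Gaussian process if the following hold: the envelopes are
bounded in $L_2(Q_0)$ and satisfy the Lindeberg condition; the maps
$t\mapsto g_{n,t}$ are equicontinuous into $L_2(Q_0)$; the bracketing integrals
over $[0,\rho]$ tend to zero with $\rho$, uniformly in $n$; and the covariances
converge.

As $t$ runs through an interval of length $\delta$, the oscillation of $g_{n,t}$
is at most $n^{1/6}\{1_B(l)+1_B(r)\}/\beta$, where $B$ is an interval of length
$n^{-1/3}\delta$. This bound is uniformly $O(n^{1/6})$ and has $L_2(Q_0)$ norm at
most $C\sqrt\delta$. Since $g_{n,0}=0$, it gives the first three conditions, with
bracketing numbers $O(\rho^{-2})$. Next, $Q_0g_{n,t}=O(n^{-1/6})$. For large $n$
the points $L_i$ and $S_i$ cannot both be within $n^{-1/3}T$ of $t_0$, so
\[
Q_0\,g_{n,s}g_{n,t}=n^{1/3}\int\chi_{n,s}(x)\chi_{n,t}(x)v(x)\,dx,
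\]
where
\[
v(x)=\int k(e)\,|F_0(x+e)-F_0(x)|\,\phi\bigl(F_0(x+e)-a_0\bigr)^2\,de.
\]
By dominated convergence, $v(x)\to v(t_0)=c_E$ as $x\to t_0$. So the covariance
tends to $c_E\min(|s|,|t|)1\{st>0\}$, and $X_n$ converges in distribution to
$\sqrt{c_E}\,W$ in $\ell^\infty[-T,T]$, for every $T$.

\medskip\noindent
\emph{Step 4: the limit.}
By Steps 1--3, $Z_n$ converges in distribution, uniformly on compact sets, to
\[
Z(t)=\sqrt{c_E}\,W(t)+c_Ezt-\tfrac12c_Eft^2.
\]
This process is continuous and almost surely has a unique maximizer
\cite[Lemma 2.6]{KP}. The argmax theorem \cite[Theorem 3.2.2]{vdVW} says that in
this situation a tight sequence of maximizers of $Z_n$ converges in distribution
to the maximizer of $Z$. We apply it to $\hat t_n$, after redefining $Z_n(t)=0$
for $|t|>T_n$.

Let $\zeta=\argmin_t\{W(t)+t^2\}$, which has a symmetric density \cite{GW01}.
Completing the square, and using the stationary increments and the scaling
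property of $W$, we see that the maximizer of $Z$ is distributed as
$z/f+\{4/(c_Ef^2)\}^{1/3}\zeta$. By \eqref{switch},
\begin{align*}
\PP\bigl\{n^{1/3}\D(t_0)>z\bigr\}=\PP\{\hat t_n\le0\}
&\longrightarrow\PP\bigl\{z+(4f/c_E)^{1/3}\zeta\le0\bigr\}\\
&=\PP\bigl\{(4f/c_E)^{1/3}\zeta>z\bigr\}.
\end{align*}
As $z$ was arbitrary, the theorem is proved. \qed

\end{document}
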